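\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\N}{\nabla}
\newcommand{\D}{\mathcal D}
\newcommand{\gw}{\omega}
\newcommand{\bj}{\bar{j}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bp}{\bar{p}}
\newcommand{\bq}{\bar{q}}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\IP}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Rc}{Rc}

\begin{document}

\title[Maximal existence for pluriclosed flow]{Maximal existence for pluriclosed flow on K\"ahler manifolds by the maximum principle}
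\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Streets recently showed that on a compact K\"ahler manifold the pluriclosed flow exists for as long as its Aeppli class stays positive. We give a short proof of this theorem. One pointwise identity and the maximum principle replace the Green's function estimates, the dilaton flow and the Moser iteration of the original argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The cone conjecture on K\"ahler manifolds}

The pluriclosed flow of Streets and Tian \cite{PCF} extends K\"ahler-Ricci flow to Hermitian metrics with $\del\delb\gw = 0$. Along the flow the Aeppli class of the metric is $[\gw_0] - t c_1(M)$, and this class must lie in the convex cone $\mathcal P$ of classes of pluriclosed metrics. Streets and Tian conjectured \cite[Conjecture 5.2]{PCFReg} that there is no other obstruction to existence, as Tian and Zhang \cite{TZ} had shown for K\"ahler-Ricci flow. The conjecture has been verified on several special backgrounds, see for instance \cite{PCFBI, GJS, FSV}, and Streets has now proved it on every compact K\"ahler manifold \cite[Theorem 1.1]{Streets26}. We give a new proof of his result.

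\begin{thm} \label{t:main}
Let $(M^{2n},J)$ be a compact complex manifold which admits a K\"ahler metric, and let $\gw_0$ be any pluriclosed metric on $M$. Then the pluriclosed flow starting at $\gw_0$ has a smooth solution on $[0,\tau^*)$, where
\[
\tau^* = \sup \{ t > 0 \ |\ [\gw_0] - t c_1(M) \in \mathcal P \}.
\]
\end{thm}

The difficulty is to bound the metric from below, and the Schwarz lemma reduces this to an upper bound for a scalar potential. In \cite{Streets26} the metric is written in terms of a $(1,0)$-form $\beta$ and a function $f$, and $f$ is controlled only in an integral sense. A weighted estimate for the Green's function gives Gaussian integrability of $f$ minus its mean, and the mean is bounded using the dilaton flow and a weighted scalar curvature. The resulting $L^p$ bounds on the inverse metric are then improved to $L^\infty$ by a weighted Sobolev inequality and parabolic Moser iteration.

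\subsection{A pointwise potential estimate}

We avoid these steps by finding a potential which obeys a maximum principle. Fix $\tau < \tau^*$ and a K\"ahler metric $h$ in the class $[\gw_0] - \tau c_1(M)$. Instead of the metric $g$ we decompose the tensor
\[
K = g + (\tau - t) \dot g,
\]
whose Aeppli class equals that of $h$ at all times. Its potentials are a $(1,0)$-form $\xi$ and a function $u$, and they can be chosen so that $\square u = \tr_g h$, where $\square$ is the Chern heat operator of $g$ (Proposition \ref{p:reduction}). The main point is that
\begin{equation} \label{f:introkey}
\square \left( (\tau - t) \dot u + \brs{\xi}^2 \right) \leq 0,
\end{equation}
the left side being minus a sum of two squares (Proposition \ref{p:key}). Hence $\dot u \leq C/(\tau - t)$, and $u$ is bounded above by integration in time. Since $\square u = \tr_g h$, the function $u$ is exactly the barrier which the Schwarz lemma requires.

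Several earlier ideas enter the argument. For K\"ahler-Ricci flow, $u$ corresponds to the combination $(\tau - t)\dot\varphi + \varphi + nt$ familiar from the Tian-Zhang estimates (Remark \ref{r:Kahler}). The splitting of a potential into a $(1,0)$-form and a function, the Schwarz lemma for pluriclosed flow, and the torsion potential of \S \ref{ss:metric} are due to Streets \cite{PCFBI}. On a K\"ahler background, the Bochner terms for the norm of the $(1,0)$-form were completed to a square in \cite[Lemma 6.2]{AFSU} and \cite[Proposition 2.4]{Streets26}. The closest relative of \eqref{f:introkey} is the monotonicity of scalar curvature twisted by a one-form along generalized Ricci flow \cite[Proposition 2.9]{Scalar}. The new step is to apply the splitting to $K$, which turns a monotonicity formula of this kind into a pointwise bound for the potential.

Apart from the basic properties of the flow in \cite{PCF}, we quote two results. They are the Demailly-P\u{a}un description of the K\"ahler cone (Theorem \ref{t:DP}) and the higher regularity of uniformly parabolic solutions (Theorem \ref{t:reg}). The proof in \cite{Streets26} also depends on both, on the first through \cite{LZ}. Everything else is proved below. We do not revisit the results of \cite{Streets26} on convergence as $t \to \infty$.

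\section{Proof of maximal existence}

\subsection{Conventions and the K\"ahler reference metric}

We identify a real $(1,1)$-form $\sqrt{-1}\, \psi_{i\bj}\, dz^i \wedge d\bar z^j$ with the Hermitian tensor $\psi_{i\bj}$, and in tensor equations $\del\delb v$ stands for $\del_i \del_{\bj} v$. We take $c_1(M)$ to be the class of $\rho(g) = -\del\delb \log\det g$. A dot denotes $\del/\del t$. For a $(1,0)$-form $\gamma$ set
\[
(\D\gamma)_{i\bj} = \del_{\bj}\gamma_i + \del_i \bar{\gamma_j}, \qquad (\del\gamma)_{ij} = \del_i\gamma_j - \del_j\gamma_i, \qquad \delta\gamma = g^{\bq p}\del_{\bq}\gamma_p.
\]
Two pluriclosed forms have the same Aeppli class exactly when they differ by some $\D\gamma$. Note that $\tr_g \D\gamma = 2\re\delta\gamma$, and that $\D\del w = \del\delb(2\re w)$ for a complex function $w$. Moreover,
\begin{equation} \label{f:curl}
\text{if } \psi - \D\gamma \text{ is closed, then} \quad \del_i\psi_{j\bk} - \del_j\psi_{i\bk} = \del_{\bk}(\del\gamma)_{ij}.
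\end{equation}

Repeated lower indices are summed, and signal that a formula is evaluated at a point where $g_{i\bj} = \delta_{ij}$. At such a point the derivative of $g^{\bq p}$, in space or time, is minus that of $g_{q\bp}$. Norms and Hermitian inner products are taken with respect to $g$, summing over all components. Let $\N$ be the Chern connection of $g$, with curvature $\Omega$, and put
\[
T_{ij\bk} = \del_i g_{j\bk} - \del_j g_{i\bk}, \qquad \theta_i = g^{\bq p}T_{pi\bq}, \qquad S_{i\bj} = g^{\bq p}\Omega_{p\bq i\bj}, \qquad Q_{i\bj} = T_{ip\bq}\bar{T_{jp\bq}}.
\]
The pluriclosed flow has a unique short-time solution from any pluriclosed metric, and it can be written in the two equivalent forms
\begin{equation} \label{f:PCF}
\dot g = \D\theta + \del\delb\log\det g = -S + Q,
\end{equation}
see \cite[\S 3]{PCF} and \cite[\S 2.1]{PCFBI}. On functions and tensors we use the operators
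\[
\Delta = g^{\bq p}\N_p\N_{\bq}, \qquad \square = \frac{\del}{\del t} - \Delta.
\]

The reference metric is provided by the following theorem.

\begin{thm}[{\cite[Theorem 0.1]{DP}}] \label{t:DP}
The K\"ahler cone of a compact K\"ahler manifold is a connected component of the set of real $(1,1)$-classes $a$ such that $\int_Y a^{\dim Y} > 0$ for every irreducible analytic subset $Y$.
\end{thm}

The next lemma is known (\cite[Proposition 3.1]{LZ}, \cite[Lemma 2.1]{Streets26}), and we recall the argument.

\begin{lemma} \label{l:cone}
On a compact K\"ahler manifold every class in $\mathcal P$ contains a K\"ahler metric.
\end{lemma}

\begin{proof}
Let $\gw$ be a pluriclosed metric. The $\del\delb$-lemma gives a $(1,0)$-form $\gamma$ with $\del\gw = \del\delb\gamma$, so $\kappa = \gw - \delb\gamma - \del\bar\gamma$ is closed. The form $F = \kappa + d(\gamma + \bar\gamma)$ is closed and has $(1,1)$-part $\gw$. Choose a K\"ahler form $\gw'$ and let $F_r = (1-r)\gw' + rF$ for $0 \leq r \leq 1$. Each $F_r$ has positive $(1,1)$-part, so it is nondegenerate on every complex $p$-plane. By continuity in $r$, the form $F_r^p$ is positive on such a plane. Thus $\int_Y F_r^{\dim Y} > 0$ for every irreducible analytic set $Y$. The classes $[F_r] = (1-r)[\gw'] + r[\kappa]$ join $[\gw']$ to $[\kappa]$, so Theorem \ref{t:DP} gives a K\"ahler form $\kappa + \sqrt{-1}\del\delb v$. It lies in the Aeppli class of $\gw$.
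\end{proof}

From now on $M$ and $\gw_0$ are as in Theorem \ref{t:main}, and $g_t$ is a solution of \eqref{f:PCF} on $[0,t_1)$ starting at $\gw_0$, where $t_1 < \tau^*$. Fix $\tau \in (t_1,\tau^*)$. Since $\mathcal P$ is convex, Lemma \ref{l:cone} gives a K\"ahler metric $h$ in the class $[\gw_0] - \tau c_1(M)$. Set
\[
s = \tau - t, \qquad K = g + s\dot g.
\]

\subsection{The \texorpdfstring{$(\xi,u)$}{(xi,u)}-reduction}

\begin{prop} \label{p:reduction}
There are a smooth real function $u$ and a smooth $(1,0)$-form $\xi$ on $M \times [0,t_1)$, with $u|_{t=0} = 0$, such that
\begin{align}
K &= h + \del\delb u + \D\xi, \label{f:K}\\
\square u &= \tr_g h, \label{f:u}\\
(\square\xi)_i &= T_{pi\bq}\left( \del_{\bp}\xi_q - K_{q\bp} \right). \label{f:xi}
\end{align}
\end{prop}

\begin{proof}
By \eqref{f:PCF} the class of $\dot g$ is $-c_1(M)$. So at $t = 0$ the tensors $K$ and $h$ have the same class, and $K = h + \D\xi_0$ for some $(1,0)$-form $\xi_0$. Differentiating \eqref{f:PCF} in time and using $s\tr_g\dot g = \tr_g K - n$ gives
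\[
\dot K = s\ddot g = \D\left( s\dot\theta + \tfrac12\del\tr_g K \right).
\]
Therefore $K = h + \D\alpha$ at all times, where
\[
\alpha = \xi_0 + \int_0^t \left( s\dot\theta + \tfrac12\del\tr_g K \right) dt.
\]
Let $w$ be the complex-valued solution of the linear heat equation
\[
\square w = \tfrac12\tr_g K - \delta\alpha, \qquad w|_{t=0} = 0,
\]
and define $u = 2\re w$ and $\xi = \alpha - \del w$. Then \eqref{f:K} holds, and $\square u = \tr_g(K - \D\alpha) = \tr_g h$, which is \eqref{f:u}. Since $\delta\del w = \Delta w$, we also have
\begin{equation} \label{f:xidot}
\dot\xi = s\dot\theta + \del\left( \tfrac12\tr_g K - \dot w \right) = s\dot\theta + \del\delta\xi.
\end{equation}
We expand the two terms on the right. As $h$ is K\"ahler, \eqref{f:curl} and \eqref{f:K} give
\[
(T + s\dot T)_{pi\bq} = \del_p K_{i\bq} - \del_i K_{p\bq} = \del_{\bq}(\del_p\xi_i - \del_i\xi_p).
\]
Hence
\begin{align*}
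s\dot\theta_i &= s\dot T_{pi\bp} - s\dot g_{q\bp}T_{pi\bq} = (T + s\dot T)_{pi\bp} - K_{q\bp}T_{pi\bq}
= \del_{\bp}(\del_p\xi_i - \del_i\xi_p) - K_{q\bp}T_{pi\bq},\\
\del_i\delta\xi &= \del_i\del_{\bp}\xi_p - \del_i g_{p\bq}\,\del_{\bp}\xi_q.
\end{align*}
Insert these in \eqref{f:xidot} and subtract $\Delta\xi_i = \del_p\del_{\bp}\xi_i - \del_p g_{i\bq}\,\del_{\bp}\xi_q$. The second derivatives of $\xi$ cancel, and what remains is \eqref{f:xi}.
\end{proof}

\subsection{The potential estimate}

We need the standard Bochner formula along the flow. A Hermitian tensor $P$ acts on $(1,0)$-forms by $(P\gamma)_i = P_{i\bj}\gamma_j$, and on their tensor products as a derivation. We write $\N\gamma$ and $\bar\N\gamma$ for the $(1,0)$ and $(0,1)$ parts of the covariant derivative.

\begin{lemma} \label{l:Bochner}
Let $E$ be a holomorphic vector bundle with a fixed Hermitian metric of Chern curvature $\Omega^E$. A time-dependent section $\gamma$ of $(\Lambda^{1,0})^{\otimes m} \otimes E$ satisfies
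\[
\square\brs{\gamma}^2 = 2\re\IP{\square\gamma,\gamma} - \brs{\N\gamma}^2 - \brs{\bar\N\gamma}^2 - \IP{Q\gamma,\gamma} + \IP{(\tr_g\Omega^E)\gamma,\gamma},
\]
and $\IP{Q\gamma,\gamma} \geq 0$.
\end{lemma}

\begin{proof}
The Ricci identity reads $\N_{\bp}\N_p\gamma = \Delta\gamma + S\gamma - (\tr_g\Omega^E)\gamma$, so
\[
\Delta\brs{\gamma}^2 = 2\re\IP{\Delta\gamma,\gamma} + \brs{\N\gamma}^2 + \brs{\bar\N\gamma}^2 + \IP{S\gamma,\gamma} - \IP{(\tr_g\Omega^E)\gamma,\gamma}.
\]
By \eqref{f:PCF}, $\frac{\del}{\del t}\brs{\gamma}^2 = 2\re\IP{\dot\gamma,\gamma} + \IP{(S - Q)\gamma,\gamma}$. Subtracting gives the formula. The tensor $Q$ is nonnegative by its definition.
\end{proof}

\begin{prop} \label{p:key}
Let $X_{q\bp} = \del_{\bp}\xi_q$ and $Z_{q\bp} = \xi_i\bar{T_{pi\bq}}$. Then
\begin{equation} \label{f:key}
\square\left( s\dot u + \brs{\xi}^2 \right) = -\brs{X - K - Z}^2 - \brs{\N\xi}^2.
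\end{equation}
Consequently, with $C_0 = \sup_M \left( \tau\tr_{g_0}h + \brs{\xi_0}^2_{g_0} \right)$,
\begin{equation} \label{f:ubound}
u \leq C_0\log\frac{\tau}{\tau - t} \qquad \text{on } M \times [0,t_1).
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{f:u} says that $\dot u = \tr_g(h + \del\delb u) = \IP{h + \del\delb u, g}$. Differentiating in time gives $\square\dot u = -\IP{h + \del\delb u,\dot g}$. Since $\dot s = -1$, it follows from \eqref{f:K} that
\[
\square(s\dot u) = -\IP{h + \del\delb u,\, g + s\dot g} = \IP{\D\xi - K, K}.
\]
The tensor $K$ is Hermitian, so $\IP{\D\xi,K} = 2\re\IP{X,K}$, and thus
\begin{equation} \label{f:first}
\square(s\dot u) = \brs{X}^2 - \brs{X - K}^2.
\end{equation}
Next apply Lemma \ref{l:Bochner} to $\xi$, with $E$ trivial. We have $\brs{\bar\N\xi}^2 = \brs{X}^2$ and $\IP{Q\xi,\xi} = \brs{Z}^2$, while \eqref{f:xi} gives $\IP{\square\xi,\xi} = \IP{X - K,Z}$. Hence
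\begin{equation} \label{f:second}
\square\brs{\xi}^2 = 2\re\IP{X - K,Z} - \brs{Z}^2 - \brs{X}^2 - \brs{\N\xi}^2.
\end{equation}
The sum of \eqref{f:first} and \eqref{f:second} is \eqref{f:key}.

At $t = 0$ we have $u = 0$, $\dot u = \tr_{g_0}h$ and $\xi = \xi_0$. The maximum principle therefore gives $s\dot u + \brs{\xi}^2 \leq C_0$. So $\dot u \leq C_0/(\tau - t)$, and integration in time yields \eqref{f:ubound}.
\end{proof}

\begin{rmk} \label{r:Kahler}
Suppose that $g_t$ is a K\"ahler-Ricci flow, written as $g_t = (1 - \frac t\tau)g_0 + \frac t\tau h + \del\delb\varphi$ with $\ddot\varphi = \tr_g\dot g$. If we drop the normalization $u|_{t=0} = 0$, then \eqref{f:K}--\eqref{f:xi} are solved by $\xi = 0$ and $u = s\dot\varphi + \varphi + nt$. In this case $\dot u = n - sR$, and \eqref{f:key} is the evolution equation of the scalar curvature in the form $\square(ns - s^2R) = -\brs{g - s\Rc}^2$.
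\end{rmk}

\subsection{Metric bounds and proof of the theorem} \label{ss:metric}

With $u$ bounded above, the remaining estimates are those of \cite{PCFBI}. We include their proofs, which are short on a K\"ahler background. Fix $A \geq 0$, depending only on $h$, such that for every Hermitian metric $g$,
\[
g^{\bq p}g^{\bj i}\Omega^h_{p\bq i\bj} \leq A(\tr_g h)^2, \qquad -\tr_g\rho(h) \leq A\tr_g h.
\]
Below, $C$ denotes a constant independent of $t \in [0,t_1)$. Since $\tau > t_1$, the estimate \eqref{f:ubound} gives $u \leq C$.

\begin{prop} \label{p:lower}
We have $\tr_g h \leq C$ on $M \times [0,t_1)$.
\end{prop}

\begin{proof}
Regard the identity map as a section $\iota$ of $\Lambda^{1,0} \otimes E$, where $E = T^{1,0}M$ carries the metric $h$. It is holomorphic and independent of time, so $\square\iota = 0$, and $\brs{\iota}^2 = \tr_g h$. Lemma \ref{l:Bochner} gives
\[
\square\tr_g h \leq -\brs{\N\iota}^2 + A(\tr_g h)^2.
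\]
Also $\brs{\del\tr_g h}^2 = \brs{\IP{\N\iota,\iota}}^2 \leq \brs{\N\iota}^2\tr_g h$, and therefore $\square\log\tr_g h \leq A\tr_g h$. By \eqref{f:u},
\[
\square\left( \log\tr_g h - Au \right) \leq 0.
\]
The maximum principle gives $\tr_g h \leq Ce^{Au}$, and $u \leq C$.
\end{proof}

By Lemma \ref{l:cone} there is a $(1,0)$-form $\gamma$ for which $g_0 - \D\gamma$ is closed. Define the torsion potential
\[
b = \del\gamma + \int_0^t \del\theta\, dt \in \Lambda^{2,0}.
\]
By \eqref{f:PCF} the form $g - \D(\gamma + \int_0^t\theta\,dt)$ is closed, so \eqref{f:curl} gives $\del_{\bk}b_{ij} = T_{ij\bk}$.

\begin{prop} \label{p:upper}
We have $C^{-1}h \leq g \leq Ch$ and $\brs{b}^2 \leq C$ on $M \times [0,t_1)$.
\end{prop}

\begin{proof}
Using $\del_i T_{pj\bq} - \del_j T_{pi\bq} = \del_p T_{ij\bq}$ we compute
\begin{align*}
\dot b_{ij} = \del_i\theta_j - \del_j\theta_i &= \del_p T_{ij\bp} - \del_i g_{q\bp}\,T_{pj\bq} + \del_j g_{q\bp}\,T_{pi\bq},\\
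\Delta b_{ij} = \N_p T_{ij\bp} &= \del_p T_{ij\bp} - \del_q g_{i\bp}\,T_{pj\bq} + \del_q g_{j\bp}\,T_{pi\bq}.
\end{align*}
Thus $\square b_{ij} = T_{qi\bp}T_{pj\bq} - T_{qj\bp}T_{pi\bq}$, which vanishes on exchanging $p$ and $q$ in one term. Lemma \ref{l:Bochner} now gives $\square\brs{b}^2 \leq -\brs{\bar\N b}^2 = -\brs{T}^2$.

Let $L = \log(\det g/\det h)$. Since $\tr_g S = \tr_g\rho(g)$ and $\tr_g Q = \brs{T}^2$, the trace of \eqref{f:PCF} gives $\square L = \brs{T}^2 - \tr_g\rho(h)$. Together with \eqref{f:u} we obtain
\[
\square\left( L + \brs{b}^2 - Au \right) \leq 0,
\]
so $L + \brs{b}^2 \leq C$ by the maximum principle. By Proposition \ref{p:lower} the eigenvalues of $g$ with respect to $h$ are bounded below. Their product $e^L$ is bounded above, so each of them is bounded above. Finally $L \geq -C$, which bounds $\brs{b}^2$.
\end{proof}

The last ingredient is the analogue of Calabi's third order estimate. A shorter proof of it is given in \cite{JS}.

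\begin{thm}[{\cite[Theorem 1.7]{PCFBI}}] \label{t:reg}
Let $g_t$ be a pluriclosed flow on a compact complex manifold, defined on $[0,t_1)$ with $t_1 < \tau^*$, and let $b_t$ be a smooth family of $(2,0)$-forms with $\dot b = \del\theta$. Suppose that $C^{-1}g_0 \leq g_t \leq Cg_0$ and $\brs{b_t}^2 \leq C$ for all $t$. Then for each $k$ the metrics $g_t$ are bounded in $C^k(M)$, uniformly on $[0,t_1)$.
\end{thm}

In \cite{PCFBI} the last hypothesis is stated as a bound on $\del\alpha$, where $\alpha$ is the one-form potential of \cite[\S 3.1]{PCFBI}. Its defining equation gives $\del\alpha = -\sqrt{-1}(b_t - b_0) - t\,\del\mu$ for a fixed smooth $(1,0)$-form $\mu$, so the two hypotheses are equivalent. The normalization $t_1 \leq 1$ made there is achieved by parabolic rescaling.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $[0,t_1)$ be the maximal interval of existence, and suppose that $t_1 < \tau^*$. Proposition \ref{p:upper} verifies the hypotheses of Theorem \ref{t:reg}. So $g_t$, and by \eqref{f:PCF} also $\dot g_t$, is uniformly bounded in every $C^k$ norm, and $g_t \geq C^{-1}h$. Hence $g_t$ converges smoothly to a pluriclosed metric as $t \to t_1$. Short-time existence then continues the flow past $t_1$, a contradiction.
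\end{proof}

\end{document}
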